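# A short proof of the Abakumov–Liaw–Poltoratski cyclicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_\alpha=A+\alpha(\cdot,\varphi)\varphi$, where $A$ is self-adjoint and $\varphi$ is cyclic. Abakumov, Liaw and Poltoratski proved that any non-zero vector is cyclic for the absolutely continuous part of $A_\alpha$ for all but countably many $\alpha$, and for the singular part for almost every $\alpha$. We derive both statements from one inequality between Poisson integrals, obtained by taking norms in the resolvent identity. Poltoratski's theorem on ratios of Cauchy transforms, on which the earlier proofs rest, is neither used nor reproved.

## 1. Introduction

Let $A$ be a self-adjoint operator, possibly unbounded, on a separable Hilbert space $\mathcal H$. Inner products are linear in the first argument. Let $\varphi$ be *cyclic* for $A$, meaning that the vectors $(A-z)^{-1}\varphi$, $z\notin\mathbb R$, span a dense subspace. Put
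$$A_\alpha=A+\alpha(\cdot,\varphi)\varphi,\qquad \alpha\in\mathbb R .$$
As in [ALP], we allow form-bounded perturbations, $\varphi\in\mathcal H_{-1}(A)$. A vector is called cyclic for the absolutely continuous part $(A_\alpha)_{\rm ac}$, or for the singular part $(A_\alpha)_{\rm s}$, if its projection onto the corresponding subspace is cyclic there.

**Theorem 1** ([ALP, Theorem 3.1]). *Let $0\ne f\in\mathcal H$. Then:*

*(a) $f$ is cyclic for $(A_\alpha)_{\rm ac}$ for all but countably many $\alpha\in\mathbb R$;*

*(b) $f$ is cyclic for $(A_\alpha)_{\rm s}$ for Lebesgue almost every $\alpha\in\mathbb R$.*

### Earlier proofs

Simon [S] proved almost sure cyclicity in the pure point regime of the Anderson model. Jakšić and Last [JL1, §2] proved a comparison theorem for spectral measures under rank-one perturbations. For $\varphi\in\mathcal H$, it gives cyclicity for almost every $\alpha$. See also [JL3], and Mallick [M] for higher rank.

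In [ALP] the two parts are proved by different arguments, each starting from an Aronszajn–Krein-type formula for Cauchy transforms $K$ of complex measures. Part (a) compares the jumps of three such transforms across the real line. Part (b) combines the Aronszajn–Donoghue theorem, spectral averaging, boundary uniqueness and Poltoratski's theorem [P]. The last of these says that, for $g\in L^1(\mu)$,
$$\frac{K_{g\mu}(x+iy)}{K_\mu(x+iy)}\longrightarrow g(x)\quad\text{as } y\downarrow0,\qquad\text{for $\mu_{\rm s}$-almost every }x .$$

Poltoratski's theorem is the deep ingredient, since it controls a singular integral on a set of Lebesgue measure zero. It is also the tool for the singular part in [JL1] and [M]. Its simplified proof is the subject of a separate paper [JL2].

### What is new

The contribution is the proof. Inequality (5) below follows from the resolvent identity in two lines, and its boundary limit gives both (a) and (b).

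The earlier proofs compute the spectral representative of $f$, or its modulus, on the singular spectrum. We only bound the measure of its zero set, and a positive kernel suffices for that. This removes Poltoratski's theorem, the Aronszajn–Donoghue theorem and the separate jump argument. We also never differentiate one singular measure with respect to another.

No new tool replaces them. Beyond the spectral theorem, we quote only Facts 1 and 2 below, which are textbook results that the earlier proofs also need. Lemmas 1 and 2 are standard and likewise underlie the earlier proofs; we prove them in full.

The idea of extracting boundary information from rank-one perturbation identities is in the spirit of [JL2]. It is also related to Liaw and Treil's derivation of the Aronszajn–Donoghue theorem from a two-weight Poisson estimate [LT2].

## 2. Standard preliminaries

### The spectral representation

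For $z\notin\mathbb R$, write $R_\alpha(z)=(A_\alpha-z)^{-1}$ and $F_\alpha(z)=(R_\alpha(z)\varphi,\varphi)$. The resolvent identity is
$$R_\beta(z)h=R_\alpha(z)h+(\alpha-\beta)\,(R_\beta(z)h,\varphi)\,R_\alpha(z)\varphi, \tag{1}$$
as one checks by applying $A_\alpha-z$ to both sides. In particular,
$$R_0(z)\varphi=(1+\alpha F_0(z))\,R_\alpha(z)\varphi , \tag{2}$$
so $\varphi$ is cyclic for every $A_\alpha$.

The spectral theorem gives a positive measure $\mu_\alpha$ with $F_\alpha(z)=\int(t-z)^{-1}d\mu_\alpha(t)$, and a unitary map $V_\alpha:\mathcal H\to L^2(\mu_\alpha)$. This map turns $A_\alpha$ into multiplication by $t$, and $R_\alpha(z)\varphi$ into the function $(t-z)^{-1}$.

The form-bounded case needs no separate treatment. There $\varphi$ lies in the dual $\mathcal H_{-1}$ of $\mathcal H_1=\operatorname{dom}|A|^{1/2}$, and $A_\alpha$ is a symmetric map $\mathcal H_1\to\mathcal H_{-1}$. The map $A_\alpha-z$ is bijective, and its inverse $R_\alpha(z)$ restricts on $\mathcal H$ to the resolvent of the self-adjoint operator. Everything above holds as written, with $\int(1+|t|)^{-1}d\mu_\alpha<\infty$; see [LT1, §2.2].

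### Boundary values

Below, $|E|$ is Lebesgue measure, to which "a.e." and "null" refer unless another measure is named. Let $\sigma$ be a positive measure with $\int(1+t^2)^{-1}d\sigma<\infty$. Denote by $\sigma'$ the density of $\sigma_{\rm ac}$, and put
$$P\sigma(z)=\frac{|\operatorname{Im}z|}{\pi}\int\frac{d\sigma(t)}{|t-z|^2}=P\sigma(\bar z).$$
For an interval $I=(x-y,x+y)$, let $z_I=x+iy$. Since $|t-z_I|^2\le 2y^2$ on $I$,
$$\sigma(I)\le\pi|I|\,P\sigma(z_I). \tag{3}$$

**Fact 1** (Fatou, de la Vallée Poussin). *As $y\downarrow0$, $P\sigma(x+iy)$ tends to $\sigma'(x)<\infty$ for a.e. $x$, and to $\infty$ for $\sigma_{\rm s}$-a.e. $x$.*

**Fact 2** (Fatou, F. and M. Riesz). *A bounded analytic function on a half-plane, not identically zero, has non-zero vertical boundary limits a.e.*

See [G, §I.5 and §II.4]. The second half of Fact 1 is [R, Theorem 7.15] combined with (3).

### Two lemmas

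Fix $0\neq f\in\mathcal H$. Put $f_\beta=V_\beta f$ and
$$G_\beta(z)=(R_\beta(z)f,\varphi)=(f,R_\beta(\bar z)\varphi)=\int\frac{f_\beta(t)}{t-z}\,d\mu_\beta(t).$$

**Lemma 1** (cf. [JL1, Proposition 2.1]). *For each $\beta$ there is a choice of sign such that $\liminf_{y\downarrow0}|G_\beta(x\pm iy)|>0$ for a.e. $x$.*

*Proof.* Since $\varphi$ is cyclic and $f\neq0$, the function $G_\beta$ is not identically zero on at least one of the two half-planes. We work on that half-plane.

Write $f_\beta=\sum_{j=0}^3 i^jg_j$ with $0\le g_j\le|f_\beta|$. Then $G_\beta=\sum i^jh_j$, where $h_j(z)=\int (t-z)^{-1}g_j\,d\mu_\beta$. Each $h_j$ takes values in a closed half-plane, so $|h_j-c_j|\ge1$ for some constant $c_j$. Hence $1/(h_j-c_j)$ and $h_j/(h_j-c_j)$ are bounded. Therefore
$$B=G_\beta\Big/\prod_{j=0}^3(h_j-c_j)$$
is bounded, analytic and not identically zero, and $|G_\beta|\ge|B|$. Apply Fact 2 to $B$. ∎

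**Lemma 2** (spectral averaging, cf. [SW]). *If $N$ is a Borel null set, then $\mu_\alpha(N)=0$ for a.e. $\alpha$.*

*Proof.* Let $\operatorname{Im}z>0$. Pairing (2) with $\varphi$ gives $F_\alpha(z)=1/(\alpha-w)$, where $w=-1/F_0(z)$ lies in the upper half-plane. Thus
$$\int_{\mathbb R} P\mu_\alpha(z)\,d\alpha=\frac1\pi\int_{\mathbb R}\operatorname{Im}\frac1{\alpha-w}\,d\alpha=1. \tag{4}$$
Choose intervals $I_n$ with $\sum|I_n|<\infty$ that cover each point of $N$ infinitely often. By (4), the sum $\sum|I_n|\,P\mu_\alpha(z_{I_n})$ is integrable in $\alpha$, hence finite for a.e. $\alpha$. For such $\alpha$, (3) gives $\sum\mu_\alpha(I_n)<\infty$. The Borel–Cantelli lemma then gives $\mu_\alpha(N)=0$. ∎

## 3. Proof of Theorem 1

Consider the mutually singular measures
$$\nu_\alpha=|f_\alpha|^2\mu_\alpha,\qquad \tau_\alpha=\mathbf 1_{\{f_\alpha=0\}}\,\mu_\alpha .$$
A function in $L^2(\sigma)$ is cyclic for multiplication by $t$ exactly when it is non-zero $\sigma$-a.e. So $f$ is cyclic for $(A_\alpha)_{\rm ac}$ exactly when $(\tau_\alpha)_{\rm ac}=0$, and for $(A_\alpha)_{\rm s}$ exactly when $(\tau_\alpha)_{\rm s}=0$.

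**The inequality.** Take $h=f$ in (1). Compute the squared norm of the left side in $L^2(\mu_\beta)$, and that of the right side in $L^2(\mu_\alpha)$:
$$\int\frac{|f_\beta(t)|^2}{|t-z|^2}\,d\mu_\beta(t)=\int\frac{|f_\alpha(t)+(\alpha-\beta)G_\beta(z)|^2}{|t-z|^2}\,d\mu_\alpha(t).$$
Restricting the last integral to the set $\{f_\alpha=0\}$ gives
$$\boxed{\;(\alpha-\beta)^2\,|G_\beta(z)|^2\,P\tau_\alpha(z)\le P\nu_\beta(z).\;} \tag{5}$$

Let $z\to x$ vertically in the half-plane given by Lemma 1, and apply Fact 1 to $\nu_\beta$. We obtain a Borel null set $N_\beta$ and finite numbers $C_\beta(x)$, both independent of $\alpha$, such that
$$\limsup_{y\downarrow0}P\tau_\alpha(x+iy)\le\frac{C_\beta(x)\,\nu_\beta'(x)}{(\alpha-\beta)^2}<\infty\qquad\text{for all }x\notin N_\beta,\ \alpha\ne\beta. \tag{6}$$

**Part (a).** Let $S_\alpha=\{\tau_\alpha'>0\}$. Since $\nu_\beta\perp\tau_\beta$, we have $\nu_\beta'=0$ a.e. on $S_\beta$. For $\alpha\neq\beta$, (6) and Fact 1 then give $\tau_\alpha'=0$ a.e. on $S_\beta$. That is, $|S_\alpha\cap S_\beta|=0$. As Lebesgue measure is $\sigma$-finite, only countably many of the sets $S_\alpha$ can have positive measure. For every other $\alpha$, $(\tau_\alpha)_{\rm ac}=0$.

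**Part (b).** Take $\beta=0$. By (6) and Fact 1, $(\tau_\alpha)_{\rm s}$ is carried by $N_0$ for every $\alpha\ne0$. Its total mass is therefore at most $\mu_\alpha(N_0)$, which is zero for a.e. $\alpha$ by Lemma 2. ∎

## 4. The unitary version

The proof of Theorem 1 is complete. The introduction of [ALP] also asserts the result for unitary operators, and the same argument proves it.

Let $U$ be unitary. A vector $b$ is now called cyclic if the vectors $U^nb$, $n\in\mathbb Z$, span a dense subspace. Fix a cyclic unit vector $b$, let $\Pi=(\cdot,b)b$, and put
$$U_\gamma=U+(\gamma-1)(\cdot,U^*b)b=(I+(\gamma-1)\Pi)U,\qquad\gamma\in\mathbb T .$$

**Theorem 2.** *Every $0\neq f\in\mathcal H$ is cyclic for $(U_\gamma)_{\rm ac}$ for all but countably many $\gamma$, and for $(U_\gamma)_{\rm s}$ for a.e. $\gamma$.*

*Proof.* A closed subspace that contains $b$ and reduces $U_\gamma$ also reduces $\Pi$, and hence $U$. So $b$ is cyclic for every $U_\gamma$. Define $\mu_\gamma,f_\gamma,\nu_\gamma,\tau_\gamma$ on $\mathbb T$ as before, with $b$ represented by the function $1$. For $|z|\ne1$, put
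$$P\sigma(z)=\int\frac{\bigl|1-|z|^2\bigr|}{|t-z|^2}\,d\sigma(t),\qquad G_\eta(z)=\int\frac{t f_\eta(t)}{t-z}\,d\mu_\eta(t).$$
Then $P\sigma(1/\bar z)=P\sigma(z)$, and Facts 1 and 2 hold for radial limits from either side of $\mathbb T$.

Since $(U_\eta h,b)=\eta(Uh,b)$, we have $U_\gamma-U_\eta=(\gamma\bar\eta-1)(U_\eta\,\cdot,b)b$. Therefore
$$(U_\eta-z)^{-1}f=(U_\gamma-z)^{-1}\bigl(f+(\gamma\bar\eta-1)G_\eta(z)b\bigr).$$
Taking norms and restricting to $\{f_\gamma=0\}$ gives
$$|\gamma-\eta|^2\,|G_\eta(z)|^2\,P\tau_\gamma(z)\le P\nu_\eta(z).$$
The rest of Section 3 applies with radial limits, once the two lemmas are checked.

*Lemma 1.* Up to sign, the numbers $(f,U_\eta^nb)$, $n\in\mathbb Z$, are Taylor coefficients of $G_\eta$ at $0$ or $\infty$. So $G_\eta\not\equiv0$ on at least one side of $\mathbb T$. On each side, the functions $h_j(z)=\int t(t-z)^{-1}g_j\,d\mu_\eta$ take values in closed half-planes, because
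$$\operatorname{Re}\frac t{t-z}-\frac12=\frac{1-|z|^2}{2|t-z|^2}$$
has constant sign there. The rest of the proof is unchanged.

*Lemma 2.* Its proof used only (3) and (4). For an arc $I$ with midpoint $\zeta$ and length $|I|<1$, inequality (3) holds with $z_I=(1-|I|)\zeta$. Indeed, $1-|z_I|^2\ge|I|$, and $|t-z_I|\le\frac32|I|$ on $I$. For (4), let $|z|<1$ and expand
$$P\mu_\gamma(z)=1+2\operatorname{Re}\sum_{n\ge1}\bar z^{\,n}(U_\gamma^nb,b).$$
Each $(U_\gamma^nb,b)=\gamma\,(UU_\gamma^{n-1}b,b)$ is a polynomial in $\gamma$ with no constant term. Hence $P\mu_\gamma(z)$ has mean $1$ over $\gamma\in\mathbb T$. ∎
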